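\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Slope filtrations in families over the ordinary Robba ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
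We give a short proof of Liu's theorems on arithmetic families of $\varphi$-modules. Near a rigid point, the slope polygon is semicontinuous, purity spreads out, and the locus where the polygon does not change is Zariski closed and carries a slope filtration. Beyond Kedlaya's theory for a single $\varphi$-module, the proof rests on the three circles inequality and the contraction principle. It produces the filtration over the ordinary Robba ring, before any base change.
\end{abstract}

\tableofcontents

\section*{Introduction}

By Kedlaya's slope filtration theorem \cite{Ke04,Ke08}, a Frobenius module over the Robba ring is canonically a successive extension of pure modules. The work of Berger and Colmez \cite{BC08} on families of Galois representations leads one to ask how this filtration varies in an \emph{arithmetic family}, that is, over an affinoid base on which Frobenius acts trivially. Liu \cite{Liu} answered this question in a neighborhood of each rigid point. The purpose of this paper is to prove his results by a simpler method.

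Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, and let $\varphi$ be a relative Frobenius lift on the Robba ring $\R_K$ which is bijective on $K$. Let $A$ be a reduced affinoid algebra over $\Qp$, let $M_A$ be a family of $\varphi$-modules over $\R_{A_K}$, and let $x\in M(A)$. A fiber $M_y$ has one component for each factor of $k(y)\otimes_{\Qp}K$, and assertions about its Harder--Narasimhan (HN) polygon refer to every component. As in \cite{Liu}, speaking of \emph{the} polygon of $M_x$ presupposes that the components of $M_x$ share one; Remark \ref{rem:components} covers the other case.

\begin{theorem}[Theorem \ref{thm:semi}]\label{thm:A}
There is a Weierstrass subdomain $M(B)\ni x$ such that, for all $y\in M(B)$, the HN-polygon of $M_y$ lies above that of $M_x$ and has the same endpoint.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:pure}]\label{thm:B}
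Suppose that $M_x$ is pure of slope $c/d$, written in lowest terms with $d>0$. Then $M_B$ has a finite free $(c,d)$-pure model for some Weierstrass subdomain $M(B)\ni x$.
\end{theorem}

For the third result, let $\tR$ be either of the following rings.
\begin{enumerate}
\item[(RF)] The extended Robba ring $\tR_L$ of an admissible extension $L$ of $K$ with strongly difference-closed residue field.
\item[(AF)] The ring $\widetilde{\mathbf{B}}^\dagger_{\mathrm{rig}}$, when $K/\Qp$ is unramified and $\varphi$ is an absolute Frobenius lift.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm:filtration}]\label{thm:C}
There is a Weierstrass subdomain $M(B)\ni x$ with the following properties.
\begin{enumerate}
\item[(1)] The points $y\in M(B)$ for which $M_y$ and $M_x$ have the same HN-polygon form a Zariski closed subset. Denote it, with its reduced structure, by $M(C)$.
\item[(2)] The family $M_C$ has a unique slope filtration over $\R_{C_K}$. It specializes to the HN filtration of each fiber.
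\item[(3)] The module $\widetilde M_C=M_C\otimes_{\R_{C_K}}(C\hot_{\Qp}\tR)$ has a unique slope filtration, namely the base change of the one in (2). It lifts the HN filtration of $\widetilde M_x$.
\end{enumerate}
\end{theorem}

These statements contain the four theorems in the introduction of \cite{Liu}. There Theorem \ref{thm:B} carries the hypothesis $k(x)\subset A$, which Hensel's lemma removes, and the filtration is constructed only over $C\hot\tR$. To our knowledge Theorem \ref{thm:C}(2) is new.

Liu proves Theorems \ref{thm:A} and \ref{thm:C}(1),(3) by passing to extended rings. He develops Dieudonn\'e--Manin decompositions, de Jong's reverse filtration \cite{dJ98}, and the comparison of generic and special polygons for a relative Frobenius lift. He then spreads out a good model, triangularizes it, and computes the obstructions to a system of Frobenius equations in generalized power series. We know of no other proof for arithmetic families. Hellmann \cite{He} extended the openness of the \'etale locus to adic bases. The analogous theorems for geometric families, in which Frobenius moves the base, are due to Kedlaya and Liu \cite[\S7.4]{KL15}, who also use reverse filtrations; see \cite[Theorem II.2.19]{FS} for a treatment by diamonds.

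Our argument has three steps, all over the ordinary Robba ring.
\begin{enumerate}
\item[(a)] Near $x$, the matrix of $\varphi$ can be made bounded and arbitrarily close to the block diagonal matrix $D$ of the graded module of $M_x$. This is one application of the contraction principle.
\item[(b)] For a matrix close to $D$, an estimate on Pl\"ucker coordinates gives semicontinuity. If the polygon passes through a vertex of the polygon of $D$, the corresponding HN step is the graph of a matrix $Y$. The three circles inequality shows that $Y$ converges and is small on an annulus \emph{independent of the fiber}.
\item[(c)] The graph of $Y$ is $\varphi$-stable exactly when $Y$ solves a quadratic equation. The same inequality shows that the linearized equation has a bounded left inverse. A second contraction then gives one candidate for $Y$ over the whole base, and the locus where it solves the equation is Zariski closed.
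\end{enumerate}
The only deep input is Kedlaya's theory for a single module (Theorem \ref{thm:kedlaya}), on which Liu's proof also depends. We use no result of \cite{Liu}, and the cases (RF) and (AF) need no separate treatment.

Several ingredients are borrowed. Step (a) is a variant of the approximation in \cite[Lemma 6.1.1]{Ke05} and \cite[\S2.2]{Liu}, and we lift and extend bases as Liu does. The truncation of Laurent series in (a) and the boundedness argument in (b) come from \cite[Proposition 1.2.6]{Ke08}. Step (b) takes the place of the comparison of polygons in \cite[\S5.5]{Ke05}. Controlling polygons by exterior powers, and finding a slope subspace as a graph by contraction, go back to Dwork and Katz \cite{Ka73,Ka79}. Solving a projected equation and treating the remainder as an obstruction is Kuranishi's method \cite{Ku65}; compare the construction of convergent versal families of $(\varphi,\Gamma)$-modules in \cite{Mi26}. Our contribution is the pair of three circles estimates in (b) and (c), which make that method apply here.

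In \S1 we study a single $\varphi$-module. After fixing notation in \S1.1 and \S1.2, we prove the two estimates in \S1.3. In \S2 we turn to families. Some elementary facts about Banach spaces are collected in \S2.1. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S2.2, and Theorem \ref{thm:C} in \S2.3.

\begin{convention}
Let $k$ be the residue field of $K$ and $\pi$ a uniformizer, and normalize $|p|=p^{-1}$. The letters $A,B,C$ denote reduced affinoid algebras over $\Qp$, and $E,E'$ denote finite extensions of $\Qp$. Unadorned tensor products are over $\Qp$, and $B_K=B\hot K$. Affinoid algebras, including $B_K$, carry the spectral norm. The norm of a matrix is the largest norm of an entry. We use the basic properties of affinoid spaces \cite{BGR} freely.
\end{convention}

\section{Slope theory near a split $\varphi$-module}

\subsection{The base rings}

For a Laurent series $f=\sum a_iT^i$ over $B_K$ and $s\geq0$, put $|f|_s=\sup_i|a_i||\pi|^{is}$. The Robba ring $\R_{B_K}$ consists of the series converging on $|\pi|^r\leq|T|<1$ for some $r>0$. Its subrings $\R^{\bd}_{B_K}$ and $\R^{\inte}_{B_K}$ are defined by $|f|_0<\infty$ and $|f|_0\leq1$. The ring $\R_K^{\inte}$ is a discrete valuation ring with fraction field $\R_K^{\bd}$, and the units of $\R_K$ are the nonzero bounded elements \cite[\S1.1]{Ke08}. Comparing terms gives the \emph{three circles inequality}
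\begin{equation}\label{eq:circles}
|f|_s\leq|f|_0^{1-s/r}\,|f|_r^{s/r}\qquad(0<s<r).
\end{equation}

\begin{definition}
Let $I=[s,r]$ with $0\leq s\leq r$ and $r>0$. Let $\R^I$ be the Banach algebra of bounded analytic functions over $K$ on the annulus $|\pi|^r\leq|T|\leq|\pi|^s$, $|T|<1$. Put $\R^I(B)=B\hot\R^I$. We view its elements as Laurent series over $B_K$, with the norm $|f|_I=\max\{|f|_s,|f|_r\}$.
\end{definition}

Thus $\R^{[0,r]}(B)\subset\R^{\bd}_{B_K}$, and $\R^{\bd}_{E_K}=\bigcup_r\R^{[0,r]}(E)$.

The Frobenius lift is given by $\varphi(\sum a_iT^i)=\sum\varphi_K(a_i)(uT^q)^i$. Here $q\geq2$ is an integer, $\varphi_K$ is an isometric automorphism of $K$, and $u\in\R^{\inte}_K$ satisfies $|u-1|_0<1$. We extend $\varphi$ $B$-linearly. By \eqref{eq:circles} we can fix $r_\varphi>0$ with $\theta=|u-1|_{[0,r_\varphi]}<1$. Then $|u^i-1|_{[0,r_\varphi]}\leq\theta$ for all $i\in\mathbb{Z}$. Hence for $I\subset[0,r_\varphi]$ the map $\varphi$ sends $\R^{qI}(B)$ to $\R^I(B)$, and $|\varphi(f)|_s=|f|_{qs}$ for $s\in I$.

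\begin{lemma}\label{lem:radius}
Let $0<s\leq r_\varphi$. If $f\in\R^{\bd}_{E_K}$ and $\varphi(f)\in\R^{[0,s]}(E)$, then $f\in\R^{[0,qs]}(E)$.
\end{lemma}

\begin{proof}
Consider the map
\[
\R^{[0,qs]}(E)^q\to\R^{[0,s]}(E),\qquad(f_0,\dots,f_{q-1})\mapsto\sum_jT^j\varphi(f_j).
\]
For $u=1$ it is visibly bijective. In general it is the map for $u=1$ followed by the operator $\sum a_iT^i\mapsto\sum a_iT^iu^{\lfloor i/q\rfloor}$, which is within $\theta<1$ of the identity. So it is bijective for every $s\leq r_\varphi$. Write $\varphi(f)=\sum T^j\varphi(f_j)$ with $f_j\in\R^{[0,qs]}(E)$. Injectivity for a smaller value of $s$ gives $f=f_0$.
\end{proof}

\begin{lemma}\label{lem:circles}
Let $Y$ be a matrix over $\R^{[0,qs]}(E)$, and let $\eta>0$ and $\kappa\geq1$. If
\[
|Y|_0\leq\eta\quad\text{and}\quad|Y|_{qs}\leq\kappa\max\{\eta,|Y|_s\},
\]
then $|Y|_{[0,qs]}\leq\kappa^2\eta$.
\end{lemma}

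\begin{proof}
Write $|Y|_{qs}=t\eta$; we may assume $t\geq1$. By \eqref{eq:circles}, $|Y|_s\leq t^{1/q}\eta\leq t^{1/2}\eta$. Thus $t\leq\kappa t^{1/2}$.
\end{proof}

\subsection{Pure $\varphi$-modules and slope filtrations}

A \emph{$\varphi$-module} is a finite free module $M$ with a semilinear action of $\varphi$ such that $\varphi^*M\cong M$. If $\varphi(\mathbf{e})=\mathbf{e}F$ for a basis $\mathbf{e}$, then $\varphi^a$ has matrix $F^{(a)}=F\varphi(F)\cdots\varphi^{a-1}(F)$, and the matrix of $\varphi$ in the basis $\mathbf{e}U$ is $U^{-1}F\varphi(U)$.

\begin{definition}
Let $c,d$ be integers with $d>0$. A matrix $F\in\GL_n(\R^{\bd}_{B_K})$ is \emph{$(c,d)$-pure} if $\pi^cF^{(d)}\in\GL_n(\R^{\inte}_{B_K})$. A $\varphi$-module is \emph{pure of slope $\mu$} if it has a basis with $(c,d)$-pure matrix for some $c/d=\mu$. The $\R^{\inte}_{B_K}$-span of such a basis is a \emph{finite free $(c,d)$-pure model}. A \emph{slope filtration} is a finite increasing filtration by $\varphi$-submodules whose successive quotients are pure of strictly decreasing slopes.
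\end{definition}

\begin{remark}\label{rem:open}
Purity says that $\pi^cF^{(d)}$ and its inverse have norm at most $1$ for $|\cdot|_0$. So if $D$ is $(c,d)$-pure, then so is every $F\in\GL_n(\R^{\bd}_{B_K})$ for which $|F-D|_0$ is below a bound depending only on $D,c,d$.
\end{remark}

Over $\R_K$, the degree of $M$ is defined by $|\det F|_0=|\pi|^{-\deg M}$. This is the sign convention of \cite{Liu}, opposite to that of \cite{Ke08}. We use the following results.

\begin{theorem}[Kedlaya]\label{thm:kedlaya}
Let $M$ be a $\varphi$-module over $\R_K$.
\begin{enumerate}
\item[(1)] $M$ has a unique slope filtration, and it is the HN filtration of $M$ \textup{\cite[Theorem 1.7.1]{Ke08}}.
\item[(2)] All bases of $M$ on which $\pi^c\varphi^d$ acts by a matrix in $\GL_n(\R_K^{\inte})$ have the same $\R_K^{\bd}$-span \textup{\cite[Proposition 1.5.5]{Ke08}}.
\end{enumerate}
\end{theorem}

For $0\leq m\leq n=\rank M$, let $\delta_M(m)$ be the sum of the $m$ largest slopes of $M$, counted with multiplicity. The function $\delta_M$ is concave. Its corners, which we call \emph{breaks}, are the ranks of the proper nonzero HN steps. As for any HN filtration,
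\begin{equation}\label{eq:sub}
\deg P\leq\delta_M(\rank P)\quad\text{for every $\varphi$-submodule $P\subset M$.}
\end{equation}
The HN-polygon is the convex polygon through the points $(n-m,\deg M-\delta_M(m))$. So the polygon of $M'$ lies above that of $M$ with the same endpoint if and only if $\delta_{M'}\leq\delta_M$ with equality at $n$.

Now let $M$ be a $\varphi$-module over $\R_{E_K}$. The algebra $E_K$ is a product of fields $K_i$, which $\varphi$ permutes. If $\varphi^a$ preserves each $K_i$, then $M$ is a product of $\varphi^a$-modules over the rings $\R_{K_i}$, called its \emph{components}. We measure their degrees and slopes using $\pi$, and divide by $a$. By Theorem \ref{thm:kedlaya}(1), the resulting slopes and filtrations do not depend on $a$, and $\varphi$ carries the HN filtration of each component into that of the next. In particular, if all components have an HN step of rank $m$, the product of these steps is a $\varphi$-submodule of $M$. We call it the HN step of $M$ of rank $m$.

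\begin{lemma}\label{lem:basis}
Suppose that all components of $M$ have slopes $c_1/d_1>\dots>c_l/d_l$, written in lowest terms, with the same multiplicities. Then $M$ has a basis in which the matrix of $\varphi$ is block upper triangular, with $(c_j,d_j)$-pure $j$-th diagonal block.
\end{lemma}

\begin{proof}
Let $N$ be a successive quotient of the HN filtration, of slope $c/d$. It suffices to find a basis of $N$ with $(c,d)$-pure matrix. Put $\psi=\pi^c\varphi^d$. The components of $N$ are pure of equal rank. So $N$ has a basis whose $\R^{\inte}_{E_K}$-span $N_0$ is also spanned by $\psi^h(N_0)$ for some $h\geq1$. The image of this basis under $\varphi$ has the same property, so $N_0[1/p]$ is $\varphi$-stable by Theorem \ref{thm:kedlaya}(2). The span of $N_0,\psi(N_0),\dots,\psi^{h-1}(N_0)$ is therefore a lattice in $N_0[1/p]$, and it is spanned by its image under $\psi$. It is free, since $\R^{\inte}_{E_K}$ is a product of discrete valuation rings. Any basis of it will do.
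\end{proof}

\subsection{Comparison of HN-polygons}\label{sec:comparison}

\begin{convention}\label{con:D}
Fix $E$, a number $0<r\leq r_\varphi$, and a block diagonal matrix
\[
D=\diag(D_1,\dots,D_l)\in\GL_n(\R^{[0,r]}(E)),
\]
where $D_j$ is $(c_j,d_j)$-pure and the fractions $\mu_j=c_j/d_j$ are in lowest terms and strictly decreasing. Let $\delta(m)$ be the sum of the $m$ largest slopes of $D$. The phrase ``$\eps$ is small'' and the notation $O(\eps)$ refer to constants depending only on $K,\varphi,E,r,D$.
\end{convention}

Let $m$ be a break of $\delta$, and cut $n\times n$ matrices into four blocks according to $n=m+(n-m)$. Thus $D_{12}=D_{21}=0$. The \emph{graph} of an $(n-m)\times m$ matrix $Y$ is the span of the columns of $\binom{1}{Y}$. If $\varphi$ has matrix $F$, the graph is $\varphi$-stable if and only if
\begin{equation}\label{eq:riccati}
(F_{22}-YF_{12})\,\varphi(Y)=YF_{11}-F_{21}.
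\end{equation}
In that case $\varphi$ acts on it by the matrix $F_{11}+F_{12}\varphi(Y)$.

\begin{proposition}\label{prop:fiber}
Let $\eps$ be small, and let $E'/E$ be any finite extension. Let $M$ be the $\varphi$-module over $\R_{E'_K}$ given by a matrix $F\in\GL_n(\R^{[0,r]}(E'))$ with $|F-D|_{[0,r]}\leq\eps$.
\begin{enumerate}
\item[(1)] Each component $N$ of $M$ satisfies $\delta_N\leq\delta$, with equality at $n$.
\item[(2)] Let $m$ be a break of $\delta$ such that $\delta_N(m)=\delta(m)$ for all components $N$. Then $M$ has an HN step of rank $m$. It is the graph of a matrix $Y$ over $\R^{[0,qr]}(E')$ with $|Y|_{[0,qr]}=O(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=d_1\cdots d_l$. For $1\leq m\leq n$ put
\[
G=\pi^{a\delta(m)}\wedge^mF^{(a)},\qquad G_0=\pi^{a\delta(m)}\wedge^mD^{(a)}.
\]
Then $|G_0|_0\leq1$ and $|G-G_0|_0\leq\eta$, where $\eta$ is a constant multiple of $\eps$ with $\eps\leq\eta<1$. Replacing $a$ by $ha$ replaces $G$ by $G\varphi^a(G)\cdots\varphi^{(h-1)a}(G)$, and likewise $G_0$, up to a common scalar of norm $1$. This preserves both inequalities with the same $\eta$. We may therefore assume that $\varphi^a$ preserves each factor of $E'_K$.

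(1) We work on one component $N$. For $m=n$ we have $|G|_0=|G_0|_0=1$, so $\deg N=\delta(n)$. Let $P$ be an HN step of $N$ of rank $m$, and suppose that $\deg P\geq\delta(m)$. The coordinate vector $v$ of a generator of $\wedge^mP$ satisfies
\begin{equation}\label{eq:plucker}
v=\lambda^{-1}G\varphi^a(v),\qquad|\lambda|_0=|\pi|^{a(\delta(m)-\deg P)}\geq1,
\end{equation}
for some bounded unit $\lambda$. Since $|\lambda^{-1}G|_0\leq1$, inequality \eqref{eq:circles} gives $\gamma\geq1$ such that $|\lambda^{-1}G|_s\leq\gamma^s$ for all small $s$. Thus $|v|_s\leq\gamma^s|v|_{q^as}$. Iterating, for a fixed small $t$ we get $|v|_{t/q^{aj}}\leq\gamma^t|v|_t$ for all $j\geq0$. Hence $v$ is bounded. Applying $|\cdot|_0$ to \eqref{eq:plucker} now gives $|\lambda|_0=1$, that is, $\deg P=\delta(m)$.

So $\delta_N\leq\delta$ at the breaks of $\delta_N$ and at the endpoints. As $\delta$ is concave, $\delta_N\leq\delta$ everywhere.

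(2) Since $\delta_N\leq\delta$ with equality at the break $m$, the function $\delta_N$ also has a break at $m$. So $N$ has an HN step $P$ of rank $m$ and degree $\delta(m)$. As just shown, its vector $v$ is bounded and $|\lambda|_0=1$. Write $v=(v_1,v')$, where $v_1$ is the coordinate of $e_1\wedge\dots\wedge e_m$. Because $m$ is a break of $\delta$, we have $G_0=\diag(g,G')$ with $g$ a scalar and $|G'|_0\leq|\pi|$. Then \eqref{eq:plucker} gives
\[
|v'|_0\leq\max\{|\pi||v'|_0,\ \eta|v|_0\},\qquad\text{whence}\qquad|v'|_0\leq\eta|v_1|_0.
\]
In particular $v_1$ is nonzero and bounded, hence a unit. Therefore $P$ is the graph of a matrix whose entries are, up to sign, entries of $v'/v_1$. Collecting the components, we find that the HN step of $M$ is the graph of a matrix $Y$ over $\R^{\bd}_{E'_K}$ with $|Y|_0\leq\eta$. It satisfies \eqref{eq:riccati}.

It remains to enlarge the annulus. Put $\kappa=\max\{1,|D|_{[0,r]}\}\cdot\max\{1,|D^{-1}|_{[0,r]}\}$; we may assume $\kappa^2\eta<1$. Suppose that, for some $s\leq r$, the matrix $Y$ is defined over $\R^{[0,s]}(E')$ and $|Y|_{[0,s]}\leq1$. Then $F_{22}-YF_{12}$ is within $\eps$ of $D_{22}$ over this ring, so it has an inverse of norm at most $|D^{-1}|_{[0,r]}$. By \eqref{eq:riccati} and Lemma \ref{lem:radius}, $Y$ is defined over $\R^{[0,qs]}(E')$, and
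\[
|Y|_{qs}=|\varphi(Y)|_s\leq\kappa\max\{\eta,|Y|_s\}.
\]
Lemma \ref{lem:circles} gives $|Y|_{[0,qs]}\leq\kappa^2\eta<1$, so the supposition passes from $s$ to $qs$. By \eqref{eq:circles} it holds for $s=r/q^j$ with $j$ large. After $j+1$ steps we obtain $|Y|_{[0,qr]}\leq\kappa^2\eta$.
\end{proof}

The linearization of \eqref{eq:riccati} at $F=D$ obeys the same kind of estimate.

\begin{lemma}\label{lem:left}
Let $m$ be a break of $\delta$. The map
\[
\Lambda:\R^{[0,qr]}(E)^{(n-m)\times m}\to\R^{[0,r]}(E)^{(n-m)\times m},\qquad\Lambda(Y)=YD_{11}-D_{22}\varphi(Y),
\]
has a bounded $E$-linear left inverse $\ell$.
\end{lemma}

\begin{proof}
Put $\sigma(Y)=D_{22}\varphi(Y)D_{11}^{-1}$ and $a=d_1\cdots d_l$. Every slope of $D_{11}$ exceeds every slope of $D_{22}$, so $|\sigma^a(Y)|_0\leq|\pi||Y|_0$. Hence, for a suitable constant $\kappa\geq1$,
\[
|Y|_0=|Y-\sigma^a(Y)|_0=\Bigl|\sum_{i=0}^{a-1}\sigma^i\bigl(\Lambda(Y)D_{11}^{-1}\bigr)\Bigr|_0\leq\kappa|\Lambda(Y)|_0
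\]
and
\[
|Y|_{qr}=\bigl|D_{22}^{-1}\bigl(YD_{11}-\Lambda(Y)\bigr)\bigr|_r\leq\kappa\max\{|\Lambda(Y)|_r,|Y|_r\}.
\]
By Lemma \ref{lem:circles}, $|Y|_{[0,qr]}\leq\kappa^3|\Lambda(Y)|_{[0,r]}$. So $\Lambda$ is an isomorphism onto a closed subspace. Over a discretely valued field, every closed subspace of a Banach space is the image of a bounded projection \cite[Proposition 10.5]{Sch}.
\end{proof}

\section{Variation of slopes}

\subsection{Families of $\varphi$-modules}

\begin{definition}
A \emph{family of $\varphi$-modules} over $\R_{A_K}$ is a vector bundle $M_A$ of constant rank $n$ on $M(A_K)\times\{|\pi|^r\leq|T|<1\}$, with an isomorphism $\varphi^*M_A\cong M_A$, both taken in the limit $r\to0$. We write $M_B$ for its base change along $A\to B$. The fiber $M_y=M_{k(y)}$ at $y\in M(A)$ is a $\varphi$-module, since vector bundles on such an annulus over a discretely valued field are free \cite[Theorem 2.8.4]{Ke05}.
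\end{definition}

The first lemma ensures that our constants do not depend on the base.

\begin{lemma}\label{lem:norms}
The norm $|\cdot|_I$ on $\R^I(B)$ is equivalent to the tensor product norm, with constants depending only on $K$. Consequently, a bounded $E$-linear map between finite products of spaces $\R^I(E)$ extends to every reduced affinoid $E$-algebra $B$, functorially in $B$ and with a bound independent of $B$.
\end{lemma}

\begin{proof}
Write an element of $B\otimes\R^I$ as $\sum b_j\otimes f_j$ with the $b_j$ orthogonal. One sees that its tensor norm is given by the formula for $|\cdot|_I$, with the tensor norm on $B_K$ in place of the spectral norm. So it suffices to compare these two norms on $B_K$, where the spectral norm is the smaller.

By Cohen's theorem, $K$ is finite over a complete subfield $K_0$ with uniformizer $p$ and residue field $k$. The graded ring of $B\hot K_0$ for the tensor norm is $\gr(B)\otimes_{\mathbb{F}_p}k$. It is reduced, because $\gr(B)$ is reduced and $\mathbb{F}_p$ is perfect. So the two norms agree on $B\hot K_0$. Let $(\omega_i)$ and $(\omega_i^*)$ be dual bases of $K/K_0$ for the trace form. For $z\in B_K$ we have $z=\sum\mathrm{Tr}(z\omega_i^*)\omega_i$, and the trace does not increase spectral norms. Thus the tensor norm of $z$ is at most $\max_i|\omega_i\omega_i^*|\cdot|z|$.
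\end{proof}

To \emph{shrink} the base will mean to replace it by a Weierstrass subdomain containing $x$. This preserves reducedness, does not increase norms, and may be repeated.

\begin{lemma}\label{lem:shrink}
Let $W$ be a $\Qp$-Banach space, let $f\in B\hot W$, and let $x\in M(B)$.
\begin{enumerate}
\item[(1)] The set $\{y\in M(B):f(y)=0\}$ is Zariski closed. If it is all of $M(B)$, then $f=0$.
\item[(2)] If $f(x)=0$, then shrinking makes the norm of $f$ arbitrarily small.
\item[(3)] After shrinking, the map $B\to k(x)$ has a $\Qp$-algebra section.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W$ is isomorphic to a space $c_0(J)$ \cite[Proposition 10.1]{Sch}, so $f$ is a family $(b_j)_{j\in J}$ in $B$ tending to $0$. This gives (1), as $B$ is reduced. For (2), impose the inequality $|b_j|\leq|p|^h$ for each of the finitely many $j$ for which it fails. For (3), lift a primitive element of $k(x)/\Qp$, with minimal polynomial $g$, to $b\in B$. Lift $g'(b(x))^{-1}$ to $b'\in B$. By (2) we can make $g(b)$ and $1-b'g'(b)$ arbitrarily small. Newton's method then gives a root of $g$ with value $b(x)$ at $x$.
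\end{proof}

\subsection{Semicontinuity of HN-polygons}

From now on, fix a family $M_A$ and a point $x\in M(A)$ at which the components share one polygon. Put $E=k(x)$. By Lemma \ref{lem:shrink}(3) we may assume that $A$ is an $E$-algebra and that evaluation at $x$ is $E$-linear.

\begin{proposition}\label{prop:model}
There exist $r$ and $D$ as in Convention \ref{con:D}, with $\delta=\delta_{M_x}$, having the following property. For every $\eps>0$, there are a Weierstrass subdomain $M(B)\ni x$ and a basis of $M_B$ in which the matrix of $\varphi$ satisfies
\[
F\in\GL_n(\R^{[0,r]}(B)),\qquad|F-D|_{[0,r]}\leq\eps.
\]
\end{proposition}

\begin{proof}
Take a basis of $M_x$ as in Lemma \ref{lem:basis}, with matrix $F_x$, and let $D$ be the block diagonal part of $F_x$. Choose a rational $r\leq r_\varphi$ so small that the bundle $M_A$ and this basis are defined over the interval $(0,qr]$, the Frobenius structure is defined over $(0,r]$, and $D\in\GL_n(\R^{[0,r]}(E))$. It suffices to achieve $|F-D|_{[0,r]}=O(\eps)$ for all small $\eps$.

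\emph{Lifting.} Multiplying the $j$-th block of the basis by $p^{hj}$, for each $j$, multiplies the $(i,j)$ block of $F_x$ by $p^{h(j-i)}$. Taking $h$ large, we may assume $|F_x-D|_r\leq\eps$. Lift the basis to sections $\mathbf{e}$ of $M_A$ over $[r,qr]$. The sections over this interval form a finite projective $\R^{[r,qr]}(A)$-module of rank $n$. A finite row $\mathbf{g}$ of generators satisfies $\mathbf{g}=\mathbf{e}V+\mathbf{g}V'$ for some matrices $V,V'$ with $V'(x)=0$. After shrinking to some $M(B)$, the matrix $1-V'$ is invertible by Lemma \ref{lem:shrink}(2). Then $\mathbf{e}$ generates, and so is a basis. Over $[r,r]$ write $\varphi(\mathbf{e})=\mathbf{e}(D+X)$. Since $X-(F_x-D)$ vanishes at $x$, shrinking again gives $|X|_r\leq\eps$.

\emph{Correcting.} We seek $Y$ over $\R^{[r,qr]}(B)$ and $Z$ over $\R^{[0,r]}(B)$ such that $(D+X)\varphi(1+Y)=(1+Y)(D+Z)$ over $[r,r]$. Putting $\Psi(Y,Z)=YD+Z-D\varphi(Y)$, this equation reads
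\begin{equation}\label{eq:gauge}
\Psi(Y,Z)=X+X\varphi(Y)-YZ.
\end{equation}
Given a matrix $H$ over $\R^{[r,r]}(E)$, write $HD^{-1}=H_++H_-$, where $H_+$ collects the terms of degree greater than $N$ in $T$. Then
\[
|H_+|_{qr}\leq|\pi|^{N(q-1)r}|HD^{-1}|_r,\qquad|H_-|_0\leq|\pi|^{-Nr}|HD^{-1}|_r.
\]
So $H\mapsto(H_+,H_-D)$ is a bounded map to the source of $\Psi$. Its composite with $\Psi$ is $H\mapsto H-D\varphi(H_+)$, which is within $1/2$ of the identity for $N$ large. Thus $\Psi$ has a bounded $E$-linear right inverse $\rho$. By Lemma \ref{lem:norms}, $\rho$ extends to $B$ with a bound $\kappa\geq1$ independent of $B$. If $\kappa^2\eps<1$, then
\[
(Y,Z)\mapsto\rho\bigl(X+X\varphi(Y)-YZ\bigr)
\]
is a contraction of the closed ball of radius $\kappa\eps$. Its fixed point solves \eqref{eq:gauge}. Replace $\mathbf{e}$ by $\mathbf{e}(1+Y)$ and put $F=D+Z$, which is invertible over $\R^{[0,r]}(B)$ for small $\eps$. Now $\varphi(\mathbf{e})=\mathbf{e}F$ over $[r,r]$.

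\emph{Extending.} The row $\varphi(\mathbf{e})F^{-1}$ is a basis over $[r/q,r]$ which agrees with $\mathbf{e}$ over $[r,r]$. The two glue to a basis $\mathbf{e}$ over $[r/q,qr]$, with $\varphi(\mathbf{e})=\mathbf{e}F$ over $[r/q,r]$. Repeating this extends $\mathbf{e}$ to a basis over $(0,qr]$ with matrix $F$.
\end{proof}

\begin{theorem}\label{thm:semi}
After shrinking the base, the HN-polygon of every fiber lies above that of $M_x$ and has the same endpoint.
\end{theorem}

\begin{proof}
Take $\eps$ small in Proposition \ref{prop:model}, and apply Proposition \ref{prop:fiber}(1) to $F(y)$ with $E'=k(y)$.
\end{proof}

\begin{theorem}\label{thm:pure}
If $M_x$ is pure of slope $c/d$, in lowest terms with $d>0$, then after shrinking the base the family has a finite free $(c,d)$-pure model.
\end{theorem}

\begin{proof}
In Proposition \ref{prop:model} the matrix $D$ is now $(c,d)$-pure. By Remark \ref{rem:open}, so is $F$ for small $\eps$.
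\end{proof}

\subsection{Global slope filtration}

Let $B$ and $F$ be given by Proposition \ref{prop:model} for a small $\eps$. For a break $m$ of $\delta$, let $S_m$ be the set of $y\in M(B)$ such that $\delta_N(m)=\delta(m)$ for all components $N$ of $M_y$.

\begin{proposition}\label{prop:closed}
The set $S_m$ is Zariski closed. There is a matrix $Y_m$ over $\R^{[0,qr]}(B)$, of norm $O(\eps)$, whose graph at each $y\in S_m$ is the HN step of $M_y$ of rank $m$.
\end{proposition}

\begin{proof}
Put $X=F-D$. Equation \eqref{eq:riccati} reads $\Lambda(Y)=Q(Y)$, where
\[
Q(Y)=X_{21}+X_{22}\varphi(Y)-YX_{11}-YX_{12}\varphi(Y).
\]
On the ball $|Y|_{[0,qr]}\leq1$, the map $Q$ is bounded by $\eps$ and is $\eps$-Lipschitz. Extend the left inverse $\ell$ of Lemma \ref{lem:left} to $B$ by Lemma \ref{lem:norms}. For small $\eps$, the equation
\begin{equation}\label{eq:fixed}
Y=\ell(Q(Y))
\end{equation}
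has exactly one solution $Y_m$ in this ball, and $Y_m=O(\eps)$. The same holds over every $k(y)$, where the solution must be $Y_m(y)$. We claim that $S_m$ is the zero set of
\[
\Omega=\Lambda(Y_m)-Q(Y_m),
\]
which is Zariski closed by Lemma \ref{lem:shrink}(1).

Let $y\in S_m$. By Proposition \ref{prop:fiber}(2), the HN step of rank $m$ is the graph of a matrix $Y$ in the unit ball over $k(y)$. So $\Lambda(Y)=Q(Y)$, and applying $\ell$ gives \eqref{eq:fixed}. Hence $Y=Y_m(y)$ and $\Omega(y)=0$.

Conversely, let $\Omega(y)=0$. The graph of $Y_m(y)$ is then a $\varphi$-submodule of $M_y$ whose matrix is within $\eps$ of $D_{11}$ over $[0,r]$. It therefore has degree $\delta(m)$ on each component. By \eqref{eq:sub} and Proposition \ref{prop:fiber}(1), $y\in S_m$.
\end{proof}

To pass to $\tR$ we need only the following features of its construction; see \cite[\S2.2]{Ke08} for (RF) and \cite[\S2]{Ke05} for (AF). The ring $\tR$ is a union of Fr\'echet algebras $\tR^r$ with norms $|\cdot|_s$, $0<s\leq r$. These norms are log-convex in $s$ and satisfy $|\varphi(f)|_s=|f|_{qs}$. The bounded elements, which include the units, also have a norm $|\cdot|_0$ and satisfy \eqref{eq:circles}. The embedding $\R_K\to\tR$ commutes with $\varphi$ and preserves $|\cdot|_s$ for all small $s\geq0$. The properties of the norms pass to $C\hot\tR=\bigcup_rC\hot\tR^r$, by expanding in orthogonal elements of $C$. Purity and slope filtrations over this ring are defined as before, and are preserved by base change from $\R_{C_K}$.

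\begin{lemma}\label{lem:unique}
A $\varphi$-module over $\R_{C_K}$ or $C\hot\tR$ has at most one slope filtration. Such a filtration specializes to the HN filtration at each point of $M(C)$.
\end{lemma}

\begin{proof}
Let $V$ be the matrix of a morphism from a pure module with matrix $F_1$ to a pure module of smaller slope with matrix $F_2$. Then $V=F_2^{(a)}\varphi^a(V)(F_1^{(a)})^{-1}$. For sufficiently divisible $a$ we have $|F_2^{(a)}|_0\,|(F_1^{(a)})^{-1}|_0<1/2$. By \eqref{eq:circles}, $|V|_s\leq\frac12|V|_{q^as}$ for all small $s>0$. If $V\neq0$, then $\log|V|_s$ is a finite convex function which is unbounded below near $s=0$, and this is impossible. So $V=0$.

It follows by d\'evissage that, given two slope filtrations, the step of slopes $\geq\mu$ in either maps to zero in the quotient of slopes $<\mu$ of the other. This proves uniqueness. On a component of a fiber, every module of rank one is pure, because units are bounded. Applying the vanishing to $\wedge^{\rank P}P\to\wedge^{\rank P}N$, for a submodule $P$ of a pure module $N$, shows that $N$ is semistable. This proves the second assertion.
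\end{proof}

\begin{theorem}\label{thm:filtration}
For small $\eps$, the points of $M(B)$ with the same HN-polygon as $x$ form a Zariski closed subset $M(C)$, where $C$ is a reduced quotient of $B$. Each of $M_C$ and $\widetilde M_C$ has a unique slope filtration, and the second is the base change of the first. They specialize to the HN filtrations at all points of $M(C)$.
\end{theorem}

\begin{proof}
Let $m_1<\dots<m_{l-1}$ be the breaks of $\delta$. A concave function which is at most $\delta$, and agrees with $\delta$ at the endpoints and breaks, equals $\delta$. So the locus in question is $\bigcap_jS_{m_j}$. It is Zariski closed by Proposition \ref{prop:closed}.

Now cut matrices into $l\times l$ blocks according to $D=\diag(D_1,\dots,D_l)$. Define a matrix $U$ over $\R^{[0,qr]}(C)$ as follows. For $j<l$, its $j$-th block column is the last block column of $\binom{1}{Y_{m_j}}$. Its $l$-th block column is that of the identity. Then $U$ is unipotent lower triangular and $U=1+O(\eps)$.

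At each $y\in M(C)$, the first $m_j$ columns of $U(y)$ lie in the HN step of rank $m_j$. They span a direct summand of that rank, so they span this step. Hence $F'=U^{-1}F\varphi(U)$ is block upper triangular at every point of $M(C)$, and so over $C$ by Lemma \ref{lem:shrink}(1). Moreover $|F'-D|_{[0,r]}=O(\eps)$, so its $j$-th diagonal block is $(c_j,d_j)$-pure by Remark \ref{rem:open}. Thus the columns of $U$ define a slope filtration of $M_C$, and by base change one of $\widetilde M_C$. Lemma \ref{lem:unique} gives the remaining assertions.
\end{proof}

\begin{remark}\label{rem:components}
In \cite[\S2.1]{Liu} the components of a fiber are taken to have a common polygon. This is automatic when $\varphi$ permutes them transitively, for instance when $K=\Qp$, but it can fail in general. For $A=K=\Qp(\sqrt p)$ and $\varphi_K=\mathrm{id}$, we have $A_K=K\times K$, and the rank one module with matrix $(1,p)\in K\times K$ has components of different slopes.

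If this happens at $x$, group the components of $M_x$ by their polygons. This gives $\varphi$-invariant idempotents $e\in E_K$, which split the family once $A$ is an $E$-algebra. The proofs apply to each summand $eM_A$, with every ring multiplied by $e$. Thus semicontinuity holds component by component, the locus where no polygon changes is Zariski closed, and each summand has a unique slope filtration over that locus.
\end{remark}

\end{document}
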